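\documentclass{amsart}

\usepackage{amssymb}
\usepackage{euscript}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\scrA}{\EuScript A}
\newcommand{\scrB}{\EuScript B}
\newcommand{\scrQ}{\EuScript Q}
\newcommand{\scrR}{\EuScript R}
\newcommand{\scrS}{\EuScript S}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
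\newcommand{\CF}{\mathit{CF}}
\newcommand{\Cup}[1]{C^{\uparrow}(#1)}

\title[Winding numbers and the diagonal class]{Winding numbers and the diagonal class\\ of a Lefschetz fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seidel's theorem that the cone of the diagonal class, in the relative Fukaya category of a Lefschetz fibration, is the bimodule obtained by restriction to the fibre. The argument principle takes the place of the gluing analysis in the original proof.
\end{abstract}

\section{Introduction}
The Fukaya category of a Lefschetz fibration carries a natural transformation from its Serre functor to the identity. Seidel proposed in \cite{seidel06} that the cone of this transformation is governed by the Fukaya category of the fibre, and established versions of that statement in \cite{seidel1, seidel6}. In \cite{seidel5}, he defined the transformation directly, by counting discs with two outputs, and proved the statement for relative Fukaya categories, which may have curvature.

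The hard step in \cite{seidel5} is a nullhomotopy. It comes from a parametrized moduli space, and in order to exclude unwanted ends of that space, one has to determine in which direction the parameter moves when a broken solution is glued. This takes asymptotic estimates for derivatives of glued solutions \cite[Sections 2 and 9c]{seidel5}, and a study of linear gluing in weighted Sobolev spaces \cite[Section 5]{seidel5}. Here, we choose the equation at one end of the parameter interval so that it has no relevant solutions at all. There is then nothing to glue.

\subsection{A linear model}
In the direction normal to the fibre, the equation for a disc with two outputs is modelled on
\begin{equation} \label{eq:model}
\partial_s v + i\partial_t v + \beta(s) v = 0.
\end{equation}
Here, $v: \bR \times [0,1] \rightarrow \bC$ has imaginary boundary values and decays at both ends, and $\beta(s) = \mp\alpha$ for $\pm s \gg 0$, with $0 < \alpha < \pi$. The index is $-1$, but $v = 0$ is a solution. One needs to control what becomes of such solutions under perturbation.

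Take a compactly supported real function $\sigma$, and add an inhomogeneous term to \eqref{eq:model} so that $\sigma$ solves the new equation (it will not satisfy the boundary condition). If $v$ is a solution of the new problem, then $f = v - \sigma$ satisfies \eqref{eq:model}. Writing $B$ for a primitive of $\beta$, one finds that
\[
\frac{d}{ds} \Big( e^{B(s)} \int_0^1 \im(f)\, dt \Big) = e^{B(s)} \big( \sigma(s,1) - \sigma(s,0) \big).
\]
The left side integrates to zero. Hence, if $\sigma(s,0) \geq 0 \geq \sigma(s,1)$, and $\sigma$ is nonzero somewhere on the boundary, there are no solutions. We call such a function a strict barrier. In the nonlinear situation, $v$ can leave the region where the model applies. We therefore replace the integration by a count of winding numbers, which uses the equation only near the zeros of $f$.

\subsection{The result}
Let $p: E^{2n} \rightarrow W$ be a proper map from a symplectic Calabi-Yau manifold to the upper half-plane, which is a locally trivial symplectic fibration outside a compact subset. Let $M$ be a fibre near infinity, and $\Omega_E \subset E$ a symplectic divisor dual to the symplectic class (the precise assumptions, which are those of \cite{seidel5}, are recalled in Section \ref{sec:fukaya}). The relative Fukaya categories $\scrA_q$ of $(E,\Omega_E)$ and $\scrB_q$ of $(M,\Omega_E \cap M)$ are curved $A_\infty$-categories over $\bZ[[q]]$, related by a restriction functor $\scrQ_q$. There are two maps of $\scrA_q$-bimodules,
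\[
\delta_q: \scrA_q^\vee[-n] \longrightarrow \scrA_q, \qquad
\rho_q: \scrA_q \longrightarrow \scrQ_q^*\scrB_q.
\]
The first represents the diagonal class, and the second is induced by $\scrQ_q$. A bimodule is called filtered acyclic if its reduction to $q = 0$ is acyclic for each pair of objects.

\begin{theorem}[{Seidel \cite[Theorem 1.1]{seidel5}}] \label{th:main}
For any choices made in defining $\scrA_q$ and $\delta_q$, the composition $\rho_q \delta_q$ admits a nullhomotopy $h_q$ such that the total bimodule
\begin{equation} \label{eq:total}
\big\{\!
\xymatrix{
\scrA_q^\vee[-n] \ar[rr]^-{\delta_q} \ar@/_1.2pc/[rrrr]_-{h_q} && \scrA_q \ar[rr]^-{\rho_q} && \scrQ_q^*\scrB_q
}\!\big\}
\end{equation}
is filtered acyclic.
\end{theorem}

From \cite{seidel5} we take the definitions, together with the routine compactness, transversality and gluing properties that make those definitions meaningful. These are listed in Section \ref{subsec:given}. Everything that concerns the position of solutions relative to $M$ is proved here, including the fact that $\scrQ_q$ is a functor. Besides the gluing analysis, we dispense with the local linearity and eigenvalue conditions that were imposed on Floer data for its sake. Barriers also give acyclicity directly for an arbitrary pair of objects, so there is no need to enlarge the category by Lagrangians in special position.

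\begin{remark}
The closest precedents are in \cite{seidel5} itself. Section 7d there uses intersection numbers with the fibres next to $M$, and Section 8a uses a fibre lying between two Lagrangians. Section 8c contains the action argument on which our Lemma \ref{th:action} is based. Section 8e discusses a Morse-theoretic model in which a small perturbation removes all unwanted solutions, and notes that no analogue in Floer theory was known. Proposition \ref{th:barrier} supplies one.

The general methods are also familiar. Projection to the base underlies the restriction functor of Abouzaid and Seidel (see \cite{seidel6}), as well as \cite{biran-cornea}. Winding numbers were used to control asymptotics in \cite{hwz}. Connery-Grigg \cite{connery-grigg} designs continuation equations on surfaces so that prescribed maps solve them, and Ganor and Tanny \cite{ganor-tanny} construct perturbations, of a different kind, that forbid certain trajectories. The contribution here is the choice of a moving fibre that passes on opposite sides of the Lagrangians along the two edges of the strip, and the observation that this choice is compatible with all $A_\infty$-operations.
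\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:winding} proves the winding number inequality, as a statement about functions of one complex variable. Section \ref{sec:fukaya} recalls the definitions, and Section \ref{sec:barriers} applies the inequality to them. Section \ref{sec:acyclic} contains the computation at $q = 0$ which is needed for acyclicity. Section \ref{sec:main} proves the theorem.

\section{Winding numbers}\label{sec:winding}
This section involves no symplectic geometry. The function $f$ will later measure the distance, in the base, between a solution and a moving fibre.

\subsection{The inequality}
Our surfaces $S$ are obtained from the closed unit disc $D$ by removing finitely many boundary points. Each removed point is a positive or negative end. It comes with a holomorphic coordinate $s+it$, where $t \in [0,1]$ and $s \gg 0$ or $s \ll 0$, respectively. Two kinds of surfaces occur.
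\begin{itemize}
\item A {\em punctured disc} has one negative end $\zeta_-$, and any number of positive ends, called inputs.
\item A {\em punctured strip} is $\bR \times [0,1]$ with finitely many boundary points removed. Those points are again positive ends, called inputs. In addition, there is a negative end $\zeta_-$ at $-\infty$ and a positive end $\zeta_+$ at $+\infty$. The parts of the boundary in $\bR \times \{0\}$ and $\bR \times \{1\}$ are called the bottom and the top. In the coordinates on $\zeta_\pm$, the side $t = 0$ belongs to the bottom.
\end{itemize}

\begin{setup} \label{th:f}
Let $f: S \rightarrow \bC$ be a smooth function with the following properties.
\begin{enumerate}
\item[(i)] On each compact subset of $S$, we have $|\bar\partial f| \leq C|f|$ for some $C$.
\item[(ii)] There is an $\epsilon>0$ such that, at boundary points where $\im(f) \leq \epsilon$, the following holds. For a disc, $\re(f) = 0$. For a strip, $\re(f) \leq 0$ on the bottom and $\re(f) \geq 0$ on the top, with equality outside a compact subset of $S$.
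\item[(iii)] On each end, $f(s,\cdot)$ converges uniformly to a path in $\{\im>0\}$, to a path in $\{\im<0\}$, or to zero. We call the end upper, lower, or middle accordingly. On a middle end, there is a constant $\alpha$ with $0 < |\alpha| < \pi$, such that
\begin{equation} \label{eq:asymptotic}
|\partial_s f + i\partial_t f + \alpha f| \leq o(1)\, |f| \quad \text{as $|s| \rightarrow \infty$.}
\end{equation}
\item[(iv)] Each input is either upper, or middle with $\alpha>0$.
\end{enumerate}
\end{setup}

Define the {\em level} of an end by
\begin{equation} \label{eq:level}
\nu = \begin{cases}
0 & \text{if it is upper, or middle with $\alpha<0$,} \\
1 & \text{if it is lower, or middle with $\alpha>0$.}
\end{cases}
\end{equation}

\begin{proposition} \label{th:winding}
Suppose that $f$ is not identically zero.
\begin{enumerate}
\item[(a)] If $S$ is a punctured disc, $\zeta_-$ cannot be a middle end with $\alpha>0$.
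\item[(b)] If $S$ is a punctured strip, $\nu(\zeta_-) \leq \nu(\zeta_+)$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section, and we assume $f \not\equiv 0$ throughout.

\subsection{Zeros and ends}
By a truncation $S' \subset S$, we mean the compact disc with corners obtained by cutting off each end along a segment $\{s\} \times [0,1]$. The first lemma is a form of the Carleman similarity principle (compare \cite{fhs}).

\begin{lemma} \label{th:similarity}
On any truncation, $f = e^g F$, where $g$ and $F$ are continuous, $g$ is real on $S' \cap \partial S$, and $F$ is holomorphic in the interior.
\end{lemma}

\begin{proof}
The $(0,1)$-form which equals $\bar\partial f/f$ on $S' \setminus f^{-1}(0)$, and is zero on the rest of $D$, is bounded by (i). The operator $\bar\partial$, acting on functions in $W^{1,4}(D,\bC)$ with real boundary values, maps onto the $(0,1)$-forms of class $L^4$ \cite[Appendix C]{mcduff-salamon}. Let $g$ be a preimage of our form. It is continuous, and $\bar\partial(e^{-g}f) = 0$ on $S'$.
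\end{proof}

It follows that each interior zero $z_0$ of $f$ is isolated, and that $\log|f| - m\log|z-z_0|$ is continuous near $z_0$ for some $m$. The same holds for boundary zeros far out on a middle end. Indeed, $F$ has imaginary boundary values there, and so extends by Schwarz reflection.

If $f$ has no zeros on a segment $\{s\} \times [0,1]$ in some end, write
\[
\Delta(s) = \int_0^1 \im(\partial_t f/f)\, dt
\]
for the change of its argument along that segment.

\begin{lemma} \label{th:jensen}
On a positive middle end, there are arbitrarily large $s$ with $\Delta(s) < \alpha$. On a negative middle end, there are arbitrarily large $-s$ with $\Delta(s) > \alpha$.
\end{lemma}

\begin{proof}
As in Jensen's formula, consider $\ell(s) = \int_0^1 \log|f(s,t)|\, dt$. By the description of zeros above, $\ell$ is continuous for large $|s|$, and smooth outside a discrete set. Outside that set, \eqref{eq:asymptotic} gives
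\[
\ell'(s) = \int_0^1 \re(\partial_s f/f)\, dt = \Delta(s) - \alpha + o(1).
\]
Since the boundary values are imaginary, $\Delta(s) \in \pi\bZ$, so $\Delta(s) - \alpha$ is bounded away from zero. If the statement failed, $\ell$ would eventually increase as one goes out along the end. But $f \rightarrow 0$ implies that $\ell \rightarrow -\infty$.
\end{proof}

\subsection{The argument principle}
Fix a truncation $S'$, by segments which lie far out on the ends and contain no zeros of $f$. On middle ends, choose the segments as in Lemma \ref{th:jensen}.

Attach a sign $\kappa$ to the boundary points of $S$. For a strip, set $\kappa = +1$ on the bottom and $\kappa = -1$ on the top. For a disc, let $\kappa$ be constant, with either value. By (ii), every boundary point satisfies
\begin{equation} \label{eq:alternative}
\kappa\, \re(f) \leq 0 \quad \text{or} \quad \im(f) \geq \epsilon.
\end{equation}
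Let $\arg_\kappa$ be the branch of the argument on $\bC \setminus \kappa[0,\infty)$ with $\arg_\kappa(i) = \pi/2$. Thus,
\begin{equation} \label{eq:branches}
\arg_\kappa(-i) = \pi/2 + \kappa\pi.
\end{equation}
For each end $\zeta$, let $\Delta_\zeta$ be the change of argument along the chosen segment. Let $f_0,f_1$ be the values of $f$ at its endpoints $t = 0,1$, and $\kappa_0,\kappa_1$ the signs there. Define an integer $N_\zeta$ by
\begin{equation} \label{eq:n}
2\pi N_\zeta = \Delta_\zeta + \arg_{\kappa_0}(f_0) - \arg_{\kappa_1}(f_1).
\end{equation}

\begin{lemma} \label{th:argument}
We have $N_{\zeta_-} \leq \sum_{\zeta \neq \zeta_-} N_\zeta$.
\end{lemma}

\begin{proof}
Write $f = e^g F$ as in Lemma \ref{th:similarity}. We first remove any boundary zeros of $F$. There is a holomorphic function $\tau$ on $S$ with $\re(\tau) = \kappa$ on $\partial S$: take $\tau = \kappa$ for a disc, and $\tau(z) = 1+2iz$ for a strip. Set $F_\eta = F - \eta\tau$, for small $\eta>0$. On $S' \cap \partial S$, the function $F$ is a positive multiple of $f$. Where the first alternative in \eqref{eq:alternative} holds, $\kappa\,\re(F_\eta) < 0$. Where the second one holds, $\im(F)$ has a positive lower bound, so $\im(F_\eta) > 0$. In either case, $F_\eta$ avoids the ray $\kappa[0,\infty)$.

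The integer \eqref{eq:n} makes sense for any function which has no zeros on the segment, and whose endpoint values avoid the respective rays. It is invariant under deformations through such functions. Deforming $f$ to $F$ through $e^{-rg}f$, and then $F$ to $F_\eta$, we see that $F_\eta$ gives the same integers as $f$.

Along each arc of $S' \cap \partial S$, the argument of $F_\eta$ can be measured by $\arg_\kappa$. The boundary orientation of $S'$ runs in the direction of increasing $t$ on positive ends, and of decreasing $t$ on $\zeta_-$. Hence, the winding number of $F_\eta|\partial S'$ around zero is $\sum_{\zeta \neq \zeta_-} N_\zeta - N_{\zeta_-}$. This counts the zeros of a holomorphic function, and is therefore nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:winding}]
On an upper end, $N_\zeta = 0$. On the other ends, $f_0$ and $f_1$ are imaginary, so \eqref{eq:branches} applies. For a middle input, $\kappa_0 = \kappa_1$, and
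\[
2\pi N_\zeta \leq \Delta_\zeta + \pi < \alpha + \pi < 2\pi.
\]
Therefore, all inputs have $N_\zeta \leq 0$.

(a) Suppose that $\zeta_-$ is a middle end with $\alpha>0$. Then $\Delta_{\zeta_-} > 0$. The difference $\arg_\kappa(f_0) - \arg_\kappa(f_1)$ changes sign with $\kappa$, so we can choose $\kappa$ to make it nonnegative. This gives $N_{\zeta_-} > 0$, contradicting Lemma \ref{th:argument}.

(b) By Lemma \ref{th:argument}, $N_{\zeta_-} \leq N_{\zeta_+}$. It suffices to show that $\nu(\zeta_-) \leq N_{\zeta_-}$ and $N_{\zeta_+} \leq \nu(\zeta_+)$. At both ends, $\kappa_0 = +1$ and $\kappa_1 = -1$. If the end is upper, $N_\zeta = 0 = \nu$. If it is lower, $\Delta_\zeta = 0$, so $N_\zeta = 1 = \nu$. If it is middle, $\Delta_\zeta \leq 2\pi N_\zeta \leq \Delta_\zeta + 2\pi$. By the choice of segments, this implies
\[
2\pi N_{\zeta_-} > \alpha, \quad \text{respectively} \quad 2\pi N_{\zeta_+} < \alpha + 2\pi.
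\]
For either sign of $\alpha$, these are the required inequalities.
\end{proof}

\section{The relative Fukaya category}\label{sec:fukaya}
This section recalls the constructions of \cite[Sections 4, 6, 7 and 9a]{seidel5}, which build on \cite{perutz-sheridan, seidel4half}. Nothing in it is new.

\subsection{The target space}
Let $W \subset \bC$ be the upper half-plane, with coordinate $w$. Write $y = \im(w)$, and use the form $\omega_W = y^{-2}\, d\re(w) \wedge dy$. Hamiltonian vector fields are defined by $\omega(\cdot,X) = dH$. On $W$, this means that $X = iy^2 \nabla H$, with the Euclidean gradient. In particular, the function $(a\,\re(w)+b)/y$ generates the affine vector field $(aw+b)\partial_w$. Functions on $W$ will be pulled back to $E$ without change of notation.

\begin{setup} \label{th:target}
$E^{2n}$ is a symplectic manifold with trivialized canonical bundle, and $\Omega_E \subset E$ a symplectic submanifold of codimension two. There is a primitive $\theta_E$ of $\omega_E$ on $E \setminus \Omega_E$, such that $\int u^*\omega_E = \int_{\partial} u^*\theta_E + u \cdot \Omega_E$ for all compact surfaces $u$ with boundary in $E \setminus \Omega_E$. The map $p: E \rightarrow W$ is proper. Outside a compact subset, $(E,\Omega_E)$ is locally the symplectic product of the base and a fibre. Over $\{y \leq 4\}$, it is the product of the base and $(M,\Omega_E \cap M)$, where $M = p^{-1}(i)$.

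Lagrangian submanifolds $L \subset E \setminus \Omega_E$ are exact, graded and Spin. The set $p(L) \cap \{y \geq 1\}$ is compact, and $p(L) \cap \{y \leq 1+\epsilon\} \subset i\bR$ for some $\epsilon>0$.

Hamiltonian vector fields are tangent to $\Omega_E$. Almost complex structures are compatible with $\omega_E$, preserve $T\Omega_E$, and make $p$ holomorphic outside a compact subset. They extend smoothly to the compactification of $E$ over the closed disc $\bar{W}$ given by the product structure at infinity.
\end{setup}

\subsection{Cauchy-Riemann equations}
A chord for $(L_0,L_1)$ and $(H_t)$ is a Hamiltonian trajectory $x: [0,1] \rightarrow E$ from $L_0$ to $L_1$.

\begin{setup} \label{th:floer}
A Floer datum for $(L_0,L_1)$ is a family $(H_t,J_t)$, $t \in [0,1]$, as follows.
\begin{enumerate}
\item[(i)] Outside a compact subset, $H_t = (a_t\,\re(w)+b_t)/y$. The time-one map of $(a_tw+b_t)\partial_w$ takes $0$ to a real number, which we call the displacement. It must be positive.
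\item[(ii)] Near $M$, $J_t$ is the product of $i$ and a structure on $M$. Similarly, $H_t$ is the sum of $\frac{\alpha}{2}|w-i|^2$ and a function on $M$, where $0 < \alpha < \pi$ is a constant.
\item[(iii)] All chords are nondegenerate, and each lies in $M$ or in $\{y>1\}$.
\end{enumerate}
In a generalized Floer datum, we allow any nonzero displacement, any $0 < |\alpha| < \pi$, and also chords that lie in $\{y<1\}$.
\end{setup}

The {\em reverse} $(-H_{1-t},J_{1-t})$ of a Floer datum for $(L_1,L_0)$ is a generalized Floer datum for $(L_0,L_1)$, with negative displacement and $\alpha<0$. Its Floer complex is $\CF^*(L_1,L_0)^\vee[-n]$.

Let $S$ be a punctured disc or strip, with boundary components labelled by Lagrangians. Each end carries a Floer datum. At the ends $\zeta_\pm$ of a strip, it may be a generalized one.

\begin{setup} \label{th:perturbation}
A perturbation datum on $S$ consists of the following.
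\begin{enumerate}
\item[(i)] One-forms $a,b$ which equal $a_t\,dt$, $b_t\,dt$ on the ends, with $b|\partial S = 0$. The connection $A = (aw+b)\partial_w$ must have nonnegative curvature. Explicitly, this says that there is a function $\phi>0$ with
\begin{equation} \label{eq:curvature}
a = -d\phi/\phi, \qquad d(\phi b) \leq 0.
\end{equation}
\item[(ii)] A one-form $K$ with values in functions on $E$, which equals $(a\,\re(w)+b)/y$ outside a compact subset of $E$. For $Z$ tangent to a boundary component, $K(Z)$ vanishes on the corresponding Lagrangian.
\item[(iii)] A family $J = (J_z)_{z \in S}$ of almost complex structures.
\end{enumerate}
On each end, $(K,J)$ converges to $(H_t\,dt,J_t)$, exponentially and with all derivatives. The datum is called split if, near $M$, each $J_z$ is a product, and each $K(Z)$ is the sum of a multiple of $|w-i|^2$ and a function on $M$.
\end{setup}

Let $Y$ be the one-form with values in Hamiltonian vector fields determined by $K$. A {\em solution} is a map $u: S \rightarrow E$ with the given Lagrangian boundary conditions, which converges to chords on the ends and satisfies
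\begin{equation} \label{eq:cr}
(du - Y)^{0,1} = 0.
\end{equation}
We write $x_\pm$ for its limits at $\zeta_\pm$.

\subsection{The algebraic structures}
Choose a Floer datum for every pair of Lagrangians. The morphism spaces of $\scrA_q$ are the groups $\CF^*(L_0,L_1)[[q]]$, generated by the finitely many chords. The operations count solutions on punctured discs, for split data, including Floer trajectories. The discs carry $m \geq 0$ interior marked points, which must be mapped to $\Omega_E$, and one requires $u \cdot \Omega_E = m$. Solutions are counted up to renumbering those points, with signs and with weight $q^m$.

Counting only chords and solutions in $M$ defines $\scrB_q$. The functor $\scrQ_q$ is the projection which kills all other chords, with no higher terms. It is a functor because a solution on a punctured disc whose limit $x_-$ lies in $M$ is contained in $M$; we will prove this in Proposition \ref{th:barrier}(a). Thus, $\scrQ_q^*\scrB_q$ is a quotient of the diagonal bimodule, and $\rho_q$ is the quotient map.

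Let $\scrR^{k+1,l+1;m}$ be the space of punctured strips with $k$ inputs on the bottom, $l$ inputs on the top, and $m$ interior marked points. One does not divide by translation. Label the boundary components by $L_0,\dots,L_{k+l+1}$, counterclockwise from $\zeta_-$. At $\zeta_+$, use the reverse of the Floer datum for $(L_{k+1},L_k)$, and at all other ends the Floer data of $\scrA_q$. (In \cite{seidel5}, $\zeta_+$ is regarded as a second output, which amounts to the coordinate change $(s,t) \mapsto (-s,1-t)$.) Counting solutions as before, with $x_-$ as the output, defines the component $\delta_q^{l,1,k}$ of $\delta_q$. The perturbation data used here need not be split.

A point in the compactification of $\scrR^{k+1,l+1;m}$ consists of one punctured strip, called the principal component, with trees of punctured discs attached to its ends, and possibly trees of spheres attached at interior points. Perturbation data are chosen {\em consistently}. This means that they are invariant under renumbering the marked points, and extend over the compactification compatibly with gluing. On the discs, they are the data of $\scrA_q$, and on the principal component, those chosen for a smaller moduli space. On a sphere, $K = 0$ and $J$ is constant. Such choices are made by induction over the moduli spaces.

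\subsection{What we take as given}\label{subsec:given}
We use the following properties of these moduli spaces. The first two are the reason why $\delta_q$ is a cocycle with a well-defined cohomology class. None of them involves the position of solutions relative to $M$.

\begin{enumerate}
\item[(F1)] {\em Compactness.} Take consistent data, regular or not, which may depend on $r \in [0,1]$. A sequence of solutions on punctured strips, with fixed limits and fixed $m$, stays in a compact subset of $E$. A subsequence converges to a broken solution. Apart from bubbles, this consists of a solution on a punctured strip, and solutions on punctured discs for the data of $\scrA_q$, joined along matching limits.

\item[(F2)] {\em Transversality and gluing.} For generic consistent data, the moduli spaces are regular, and bubbling does not occur in dimension $\leq 1$. The ends of one-dimensional spaces correspond to broken solutions with two components. They give the terms of the equation $d\delta_q = 0$ in the dg category of bimodules. Likewise, in a generic family depending on $r$, such broken solutions give the terms of $dh$, where $h$ counts isolated points of the parametrized spaces.

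\item[(F3)] {\em Continuation maps.} For solutions on $\bR \times [0,1]$ that avoid $\Omega_E$, the usual compactness and gluing theorems hold, for generalized Floer data as well. There is no bubbling, by exactness.
\end{enumerate}
The bound that keeps solutions in a compact subset is \cite[Section 7e]{seidel5}, following \cite{seidel4half}. It depends only on the behaviour of the data at infinity in $E$, specifically on Setup \ref{th:perturbation}(i) and on the displacements being nonzero. That is why it covers (F3).

\section{Barriers}\label{sec:barriers}
We now impose a condition on perturbation data under which Section \ref{sec:winding} applies.

\subsection{Definition and existence}
Note that the fibres over the line $i+\bR$ lie in the region where $E$ is a product.

\begin{definition} \label{th:define-barrier}
A barrier for a perturbation datum is a compactly supported smooth function $\sigma: S \rightarrow \bR$, such that
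\begin{equation} \label{eq:barrier}
Dp \circ J_z = i\, Dp, \qquad (Dp \circ Y_z - d\sigma_z)^{0,1} = 0
\qquad \text{along } p^{-1}(i+\sigma(z)),
\end{equation}
for all $z \in S$. On a disc, we require $\sigma = 0$. On a strip, we require $\sigma \geq 0$ on the bottom and $\sigma \leq 0$ on the top. The barrier is strict if $\sigma|\partial S$ is not identically zero.
\end{definition}

Split data have barrier $0$, and so do their limits, since \eqref{eq:barrier} is a closed condition. In particular, this applies to Floer's equation, and to all punctured discs that occur in (F1).

\begin{lemma} \label{th:existence}
Fix a punctured strip, a connection $A$, and a compactly supported $\sigma$ with the signs above. There are $(K,J)$ with barrier $\sigma$. Moreover, such choices can be combined by partitions of unity, on $S$ or on a parameter space.
\end{lemma}

\begin{proof}
For each $z$, the conditions on $K_z$ are affine. To combine almost complex structures, one averages the associated metrics and then applies polar decomposition. This preserves the class from Setup \ref{th:target}. It also preserves the first condition in \eqref{eq:barrier}, which says that the metric is a product at the points in question, with the hyperbolic metric as its base factor.

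It is therefore enough to work locally on $S$. Far out on the ends, use the Floer data. Elsewhere, take $J_z$ to be a product near $p^{-1}(i+\sigma(z))$. Start with any $K$, and use a cutoff function on $W$, supported close to $i+\sigma(z)$, to make it equal to
\[
(d\sigma \circ j) \otimes \re(w)
\]
near that fibre. Here, $j$ is the complex structure of $S$. The boundary condition on $K$ is preserved, because $\re(w)$ vanishes on the Lagrangians near $\{y = 1\}$. The Hamiltonian vector field of $\re(w)$ is $iy^2$. Along our fibre, we therefore have $Dp \circ Y - d\sigma = i\, d\sigma \circ j - d\sigma = -2\partial\sigma$, whose $(0,1)$-part is zero.
\end{proof}

\subsection{Constraints on solutions}
Call a chord of a generalized Floer datum upper, middle or lower if it lies in $\{y>1\}$, $M$, or $\{y<1\}$. Define its level $\nu(x)$ by \eqref{eq:level}. We say that a solution {\em lies in the barrier} if $p(u) = i+\sigma$ identically. This is impossible for a strict barrier, since the Lagrangians meet $\{y = 1\}$ only over the point $i$.

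\begin{proposition} \label{th:barrier}
Let $u$ be a solution for a perturbation datum with a barrier.
\begin{enumerate}
\item[(a)] If $S$ is a punctured disc and $x_-$ lies in $M$, then all of $u$ lies in $M$.
\item[(b)] If $S$ is a punctured strip and $u$ does not lie in the barrier, then $\nu(x_-) \leq \nu(x_+)$.
\end{enumerate}
No assumption is made on regularity, or on intersections with $\Omega_E$.
\end{proposition}

\begin{proof}
By Proposition \ref{th:winding}, it suffices to check that $f = p(u) - i - \sigma$ satisfies Setup \ref{th:f}. At a boundary point where $\im(f) \leq \epsilon$, we have $p(u) \in i\bR$, and hence $\re(f) = -\sigma$. This gives (ii). Property (iv), and the convergence in (iii), follow from Setup \ref{th:floer}.

Apply $Dp$ to \eqref{eq:cr}, in a local holomorphic coordinate $z = s+it$. The result is
\begin{equation} \label{eq:projected}
\partial_s f + i\partial_t f = \Phi(z,u) - \Psi(z,u)\big(\partial_t u - Y(\partial_t)\big),
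\end{equation}
where
\[
\Phi = Dp(Y(\partial_s)) + i\,Dp(Y(\partial_t)) - \partial_s\sigma - i\partial_t\sigma,
\qquad \Psi = Dp \circ J - i\,Dp.
\]
By \eqref{eq:barrier}, $\Phi$ and $\Psi$ vanish on $\{w = i+\sigma(z)\}$. Since $p$ is a submersion there, they are locally bounded by a multiple of $|w-i-\sigma(z)|$. This gives (i).

Finally, consider the far part of an end with limit in $M$. There, $\sigma = 0$, and $(\Phi,\Psi)$ converges in $C^1$ to the corresponding pair for the Floer datum. Near $M$, that pair is $(-\alpha y^2(w-i),\,0)$. All these pairs vanish along $M$, and $y \rightarrow 1$ along $u$. Hence, $\Phi(z,u) = -\alpha f + o(|f|)$ and $\Psi(z,u) = o(|f|)$. Since $\partial_t u - Y(\partial_t)$ is bounded, \eqref{eq:projected} implies \eqref{eq:asymptotic}.
\end{proof}

If $u$ does not lie in the barrier, Lemma \ref{th:similarity} shows that $f \neq 0$ on a dense open subset of $S$. For such solutions, the usual transversality arguments can therefore be carried out with perturbations supported away from $\{w = i+\sigma(z)\}$, which preserve \eqref{eq:barrier}.

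\section{Acyclicity}\label{sec:acyclic}
In this section, $q = 0$. We fix $(L_0,L_1)$, and consider only solutions on $\bR \times [0,1]$ that avoid $\Omega_E$. Generalized Floer data will be denoted by their Hamiltonians.

\subsection{Continuation maps}
Write $\Cup{H}$ for the graded group generated by the chords of level $0$. A Floer trajectory with $\nu(x_+) = 0$ also has $\nu(x_-) = 0$. This is clear if it lies in $M$, and follows from Proposition \ref{th:barrier}(b) otherwise. Hence $\Cup{H}$ is a complex, provided that such trajectories are regular, which we assume from now on. If $\alpha>0$, they do not lie in $M$, and a generic choice of $J_t$ away from $M$ ensures regularity.

We are mainly interested in the Floer datum $H_-$ that $\scrA_q$ assigns to $(L_0,L_1)$, and the reverse $H_+$ of the one assigned to $(L_1,L_0)$. By definition of the level,
\begin{equation} \label{eq:identify}
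\Cup{H_-} = \ker(\scrQ) \subset \CF^*(L_0,L_1), \qquad
\Cup{H_+} = \CF^*(L_1,L_0)^\vee[-n],
\end{equation}
where $\scrQ$ is the $q = 0$ reduction of $\scrQ_q$.

By a {\em continuation datum} from $H$ to $H'$, we mean a perturbation datum on $\bR \times [0,1]$, with $H$ at $\zeta_+$ and $H'$ at $\zeta_-$, together with a barrier. If $H$ has $\alpha<0$, we require the barrier to be strict. Then, no solution with $\nu(x_+) = 0$ lies in the barrier. Such solutions are therefore regular for generic choices, and have $\nu(x_-) = 0$. In a broken limit of such solutions, all chords have level $0$, as one sees by going through the components from right to left. The same holds in families. In particular, we get a chain map $\Cup{H} \rightarrow \Cup{H'}$.

\begin{lemma} \label{th:continuation}
A continuation datum from $H$ to $H'$ exists whenever $H$ has negative displacement. Up to chain homotopy, continuation maps are independent of the datum, are compatible with composition, and equal the identity when $H = H'$.
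\end{lemma}

\begin{proof}
In view of \eqref{eq:curvature}, a connection is described by a pair $(\phi,\gamma = \phi b)$ with
\[
\phi>0, \qquad \gamma|\partial S = 0, \qquad d\gamma \leq 0.
\]
On each end $\zeta_\pm$, the pair must be a positive constant multiple of a fixed $s$-independent pair $(\phi_\pm,\gamma_\pm)$. The integral of $\gamma_\pm$ over $[0,1]$ has the same sign as the displacement. All these conditions are convex.

If $\int\gamma_+ < 0$, rescale the fixed pairs so that $\int\gamma_+ \leq \int\gamma_-$. Write $\gamma_+ - \gamma_- = d\chi - e\,dt$, with a constant $e \geq 0$ and a function $\chi(t)$ vanishing at $t = 0,1$. Let $\lambda(s)$ be a nondecreasing function, equal to $0$ for $s \ll 0$ and to $1$ for $s \gg 0$. Then $\gamma = \gamma_- + d(\lambda\chi) - e\lambda\,dt$, together with any positive interpolation between $\phi_\pm$, has the required properties. Choose a strict $\sigma$, and apply Lemma \ref{th:existence} to obtain a continuation datum.

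Given two continuation data, interpolate linearly between their triples $(\phi,\gamma,\sigma)$, and apply Lemma \ref{th:existence} with parameters. A generic path of this kind gives a chain homotopy. The concatenation of two continuation data is again one, so gluing gives the statement about composition. The $s$-independent equation has barrier $0$ and induces the identity. If $\alpha<0$, it is not a continuation datum in our sense. However, it is regular and preserves $C^\uparrow$, so it can serve as the endpoint of a path whose other members have strict barriers.
\end{proof}

\subsection{Changing the displacement}
The displacements of $H_+$ and $H_-$ have opposite signs, so there is no continuation map from $H_-$ to $H_+$. We get around this by changing $H_-$ near infinity.

\begin{lemma} \label{th:intermediate}
There is a generalized Floer datum $H_* = H_- - G$ with negative displacement, which has the following properties. The function $G$ is nonnegative, vanishes near $M$ and near the chords of $H_-$, and equals $c/y$ outside a compact subset, for some constant $c>0$. Every chord of $H_*$ is either a chord of $H_-$ or a lower chord.
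\end{lemma}

\begin{proof}
Let $(a_t,b_t)$ describe $H_-$ at infinity. Choose $c>0$ so large that $(a_t,b_t-c)$ has negative displacement. Take $y_0 < 1$ such that $H_{-,t} = (a_t\,\re(w)+b_t)/y$ on $\{y \leq y_0\}$, and then $y_1>0$ with $y_1 e^{\max|a_t| + c} < y_0$.

The trajectories of $H_-$ over $t \in [0,1]$ that start in $L_0 \cap \{y \geq y_1\}$ fill out a compact set. Choose a function $\psi: W \rightarrow [0,1]$ which vanishes near the image of that set, near $i$, and near the image of the compact set outside which $(E,\Omega_E)$ is locally a product. It should equal $1$ outside a larger compact set, and satisfy $|\partial\psi/\partial\re(w)| \leq 1$. Set $G = c\psi/y$.

Trajectories that start in $L_0 \cap \{y \geq y_1\}$ are the same for $H_*$ and $H_-$. They include all chords of $H_-$. On $\{y \leq y_0\}$, the flow of $H_*$ satisfies
\[
|dy/dt| = y\,\big|a_t - c\,\partial\psi/\partial\re(w)\big| \leq (\max|a_t| + c)\,y.
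\]
Hence, trajectories that start in $L_0 \cap \{y < y_1\}$ remain in $\{y < y_0\}$, and any new chords are lower ones.

It remains to make the new chords nondegenerate. Since the displacement is nonzero, they lie in a compact set. Each of them meets $\{G>0\}$, for otherwise $dG$ would vanish along it, making it a chord of $H_-$. We can therefore achieve nondegeneracy by a small time-dependent perturbation of $G$, compactly supported in $\{G>0\} \setminus \Omega_E$. This preserves the other properties.
\end{proof}

\begin{lemma} \label{th:action}
For a suitable continuation datum, the map $\Cup{H_*} \rightarrow \Cup{H_-}$ is an isomorphism.
\end{lemma}

\begin{proof}
Both Floer data have $\alpha>0$, so both complexes are generated by the upper chords of $H_-$. With $\lambda$ as before, use
\[
K = (H_{-,t} - \lambda(s) G_t)\,dt, \qquad \sigma = 0.
\]
The underlying connection has $a = a_t\,dt$ and $b = (b_t - c\lambda(s))\,dt$, which satisfies \eqref{eq:curvature}. Write $\theta_E|L_j = dk_j$, and define the action of a chord by
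\[
\scrS(x) = \int_0^1 \big(H_{-,t}(x)\,dt - x^*\theta_E\big) + k_1(x(1)) - k_0(x(0)).
\]
For a solution whose limits are upper chords, Stokes' theorem gives
\begin{equation} \label{eq:energy}
\scrS(x_-) - \scrS(x_+) = \int_{\bR \times [0,1]} \big( |\partial_s u|^2 + \lambda'(s)\, G_t(u) \big)\, ds\,dt.
\end{equation}
Hence, either $\scrS(x_-) > \scrS(x_+)$, or $u$ is independent of $s$.

Each upper chord gives an $s$-independent solution, which is regular for any $J_{s,t}$. Indeed, the linearized operator has index zero, and the linearized version of \eqref{eq:energy} shows that elements of its kernel are $s$-independent, hence zero. The other solutions with $\nu(x_+) = 0$ become regular for a generic choice of $J_{s,t}$ away from $M$, which does not affect \eqref{eq:energy}. The resulting map is triangular with respect to the action, with diagonal entries $\pm 1$.
\end{proof}

\begin{proposition} \label{th:equivalence}
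Every continuation map $\Cup{H_+} \rightarrow \Cup{H_-}$ is a chain homotopy equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{th:continuation}, it is homotopic to a composition $\Cup{H_+} \rightarrow \Cup{H_*} \rightarrow \Cup{H_-}$. Both $H_+$ and $H_*$ have negative displacement, so the same lemma provides a homotopy inverse for the first map. The second map can be chosen as in Lemma \ref{th:action}.
\end{proof}

\section{The main construction}\label{sec:main}
Fix the data which define $\scrA_q$ and $\delta_q$. We will deform the data on punctured strips to ones with strict barriers.

\subsection{Consistent barriers}
The discs attached to a degenerate strip carry data that we cannot change. This causes no difficulty, because they have barrier $0$, and the barrier on the principal component has compact support.

\begin{lemma} \label{th:consistent}
There is a consistent choice of perturbation data over all $\scrR^{k+1,l+1;m}$, with the same connections as those used for $\delta_q$, such that every punctured strip has a strict barrier. This includes the principal components in the compactifications. One can arrange that for $k = l = m = 0$, all solutions which avoid $\Omega_E$ are regular.
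\end{lemma}

\begin{proof}
We construct $\sigma$ and $(K,J)$ by the same induction as any other consistent choice. The initial space $\scrR^{1,1;0}$ is a point. There, take any strict $\sigma$, and apply Lemma \ref{th:existence}. No solution lies in the barrier, so a generic such choice is regular.

Consider a later step. On the boundary of the compactified space, the previous choices give a strict barrier on the principal component, and we set $\sigma = 0$ on all discs. On spheres, $\sigma$ is constant, as $J$ is. Since $\sigma$ vanishes on the ends of all components, gluing produces functions on the nearby smooth strips. These have the required signs, and are nonzero somewhere on the boundary. Those conditions are convex, and on any punctured strip they can be satisfied by a bump function at a boundary point. We can therefore extend $\sigma$ over the whole moduli space by a partition of unity, and average over the renumberings of the marked points.

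Near the boundary, the glued data $(K,J)$ satisfy \eqref{eq:barrier} for the glued $\sigma$. Indeed, each component does, and on the necks one only combines data with barrier $0$. By Lemma \ref{th:existence}, they can be extended and averaged in the same way, preserving \eqref{eq:barrier}.
\end{proof}

\subsection{The nullhomotopy}
Choose a consistent family of perturbation data depending on $r \in [0,1]$. It should agree with the data from Lemma \ref{th:consistent} at $r = 0$, with those for $\delta_q$ at $r = 1$, and be generic for $0 < r < 1$. Such a family is obtained by interpolating and then perturbing, with the connections kept fixed. No barrier is required for $r>0$.

\begin{lemma} \label{th:empty}
Fix $(k,l,m)$, the Lagrangians, and the limits at all ends. If $x_-$ lies in $M$, the parametrized moduli space contains no points with $r$ sufficiently close to $0$.
\end{lemma}

\begin{proof}
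Otherwise, (F1) gives a possibly broken solution at $r = 0$, whose overall output lies in $M$. Consider the chain of punctured discs and Floer trajectories that leads from that output to the principal component. Applying Proposition \ref{th:barrier}(a) to each in turn, we see that they all lie in $M$. Hence, the negative limit of the principal component lies in $M$. It belongs to a Floer datum with $\alpha>0$, and so has level $1$.

On the other hand, the limit of the principal component at $\zeta_+$ belongs to a reversed Floer datum, all of whose chords have level $0$. Since the barrier is strict, this contradicts Proposition \ref{th:barrier}(b).
\end{proof}

Define $h_q^{l,1,k}$ by counting the isolated points of the parametrized spaces for which $x_-$ lies in $M$, in the same way as for $\delta_q$. The outputs are generators of $\scrB_q$, so this is a bimodule morphism $h_q: \scrA_q^\vee[-n] \rightarrow \scrQ_q^*\scrB_q$ of degree $-1$. By Lemma \ref{th:empty}, each of the spaces involved stays away from $r = 0$. Therefore, (F2) applies to them, even though the data at $r = 0$ need not be generic.

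Consider the boundary points of the compactified one-dimensional spaces. Those at $r = 1$ give $\rho_q\delta_q$, and there are none at $r = 0$. The remaining ones are broken solutions with two components. If the disc is attached at $\zeta_-$, it lies in $M$ by Proposition \ref{th:barrier}(a), so it contributes to the structure maps of $\scrQ_q^*\scrB_q$. In every case, the principal component has its negative limit in $M$, and contributes to $h_q$. These broken solutions are thus exactly the terms of $dh_q$. With the appropriate overall sign for $h_q$, we obtain
\[
dh_q = \rho_q\delta_q,
\]
which is the first part of Theorem \ref{th:main}.

\subsection{Filtered acyclicity}
Set $q = 0$ and fix $(L_0,L_1)$. Write
\[
C_+ = \CF^*(L_1,L_0)^\vee[-n], \qquad C_- = \CF^*(L_0,L_1).
\]
Let $\delta$ and $h$ be the $k = l = m = 0$ terms of $\delta_q$ and $h_q$. Then \eqref{eq:total} reduces to the complex $C_+[2] \oplus C_-[1] \oplus C_-/\ker(\scrQ)$, with differential
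\[
(\xi_1,\xi_2,\xi_3) \longmapsto (d\xi_1,\; \delta\xi_1 - d\xi_2,\; -h\xi_1 + \scrQ\xi_2 + d\xi_3).
\]

For $k = l = m = 0$, the datum at $r = 0$ is a regular continuation datum. By \eqref{eq:identify} and Proposition \ref{th:equivalence}, it defines a chain homotopy equivalence
\[
\delta_0: C_+ \longrightarrow \ker(\scrQ) \subset C_-.
\]
Counting the isolated parametrized solutions with arbitrary $x_-$ gives a map $\tilde{h}: C_+ \rightarrow C_-$ such that
\[
d\tilde{h} + \tilde{h}d = \delta - \delta_0, \qquad h = \scrQ\tilde{h}.
\]
The substitution $(\xi_1,\xi_2,\xi_3) \mapsto (\xi_1,\xi_2 - \tilde{h}\xi_1,\xi_3)$ therefore identifies our complex with the one in which $(\delta,h)$ is replaced by $(\delta_0,0)$. In that complex, $C_+[2] \oplus \ker(\scrQ)[1]$ is a subcomplex. Up to a shift, it is the cone of the equivalence $\delta_0$, and the quotient is the cone of the identity map of $C_-/\ker(\scrQ)$. Both are acyclic, and this completes the proof of Theorem \ref{th:main}. \qed

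\end{document}
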